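\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title{The Neuwirth conjecture fails equivariantly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many hyperbolic knots in the 3-sphere for which the canonical curve of characters detects no integral boundary slope. Each of them has a free period under which no Neuwirth surface is invariant, even up to isotopy. The Neuwirth conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

Can every non-trivial knot be drawn on a closed surface so that the rest of the surface is connected and essential in the knot exterior?
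Neuwirth conjectured in 1963 that it can (\cite{N}).

Checkerboard surfaces confirm the conjecture for alternating knots (\cite{Au}) and for generalized alternating knots (\cite{O}), and Ozawa and Rubinstein added many further classes (\cite{OR}).
Most of these proofs produce an essential non-orientable spanning surface.
Dunfield found a hyperbolic knot which has no such surface, although it satisfies the conjecture (\cite{D}).
See \cite[Remark 5.19]{K} for a recent account.

There is also a method which applies to every hyperbolic knot.
Culler and Shalen obtained separating essential surfaces from the ideal points of the canonical curve of characters, and in this way they proved the algebraic form of the conjecture (\cite{CS2}).
The geometric form requires an integral boundary slope.
One may therefore hope that the canonical curve always detects an integral slope.
More generally, one may hope for a rule which assigns to each knot a surface as in the conjecture, well defined up to isotopy and compatible with orientation-preserving homeomorphisms.

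In this article we show that both hopes are false.
This falls short of deciding the conjecture, since our knots may lie on surfaces which are moved by their symmetries.

We obtain the knots as covers of knots in lens spaces, a construction used in \cite{GW} and \cite{RW}.
The quotients are Dehn fillings of the Whitehead sister manifold, other fillings of which are studied in \cite{HMPT}.
The main computation is a version, for arbitrary actions on trees, of the degeneration of Thurston's gluing equations (\cite{Th}, \cite{Y}, \cite{Ti}).

\section{Result}

Let $K$ be a knot in $S^3$ and $E(K)$ its exterior.
A properly embedded orientable surface in $E(K)$ is {\em essential} if it is incompressible, $\partial$-incompressible and not $\partial$-parallel.
Suppose that $K$ is a non-separating loop in a closed surface $\widehat F\subset S^3$, and that $F=\widehat F\cap E(K)$ is essential.
In the notation of \cite{O}, the latter condition reads $r(\widehat F,K)\ge2$.
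Then we call $F$ a {\em Neuwirth surface} for $K$.
It is connected, it separates $E(K)$, and its boundary slope is an integer.

If $K$ is hyperbolic, a lift of its holonomy is a smooth point of the $SL_2(\mathbb C)$-character variety.
The component through this point is a curve, on which the trace of every non-trivial peripheral element is non-constant (\cite[Proposition 1.1.1]{CGLS}, \cite[Theorem 8.44]{Ka}).
We call it the {\em canonical curve}.
It {\em detects} a slope if, at some ideal point, the trace of that slope is finite and the trace of another peripheral element is infinite.
The detected slopes depend neither on the lift nor on the choice between the holonomy and its complex conjugate.

A {\em free period} of $K$ is a diffeomorphism of $(S^3,K)$ which generates a finite cyclic group acting freely on $S^3$.

\begin{theorem}\label{main}
Let $m\ge3$ be an odd integer with $m\not\equiv2\pmod5$, and put
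\[
s_1=\frac{11m-2}{2},\qquad s_2=-2m-8+\frac4m .
\]
There is a hyperbolic knot $K_m$ in $S^3$ with a free period $f$ of order $3m+4$ such that the following hold.
\begin{enumerate}
	\item Let $F$ be a connected separating essential surface with non-empty boundary in $E(K_m)$. If $f(F)$ is isotopic to $F$, then the boundary slope of $F$ is $s_1$ or $s_2$.
	\item The canonical curve of $K_m$ detects the slopes $s_1$ and $s_2$ and no others.
\end{enumerate}
\end{theorem}

The denominators of $s_1$ and $s_2$ are $2$ and $m$, so the knots $K_m$ are distinct.
For example, $K_3$ has a free period of order $13$, and its two slopes are $31/2$ and $-38/3$.
The next corollaries are immediate.

\begin{corollary}\label{canonical}
There are infinitely many hyperbolic knots in $S^3$ whose canonical curve detects no integral slope.
\end{corollary}

By \cite{CCGLS}, this says that the Newton polygon of the corresponding factor of the $A$-polynomial has no side of integral slope.

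\begin{corollary}\label{equivariant}
No Neuwirth surface for $K_m$ is isotopic to its image under $f$.
In particular, if $p=3m+4$ is a prime, then either $K_m$ is a counterexample to the Neuwirth conjecture, or it has at least $p$ mutually non-isotopic Neuwirth surfaces of the same slope.
\end{corollary}

Every prime $p\ge13$ with $p\equiv1\pmod 6$ occurs here.

Both parts of Theorem \ref{main} come from one statement about a one-relator group.
Put
\[
\Gamma_m=\langle\, g,h \mid hg^{-1}h=(ghg)^m\,\rangle ,
\]
\[
\alpha=ghg,\qquad \beta=hg^{-1}h,\qquad \mu=hgh,\qquad \lambda=g^{-1}hg^{-1}.
\]
The relation is $\beta=\alpha^m$.
The elements $\mu$ and $\lambda$ commute, since $g\mu\lambda g=\alpha\beta$ and $g\lambda\mu g=\beta\alpha$.
We write $\Pi=\langle\mu,\lambda\rangle$.

By a tree we mean a simplicial tree with edges of length one, not necessarily locally finite.
An automorphism is {\em elliptic} if it fixes a point, and {\em hyperbolic} otherwise.
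Suppose that $\Gamma_m$ acts on a tree and that $\Pi$ contains a hyperbolic element.
Then $\Pi$ acts by translations on the axis of that element.
The signed translation distance is a non-zero homomorphism $\chi:\Pi\to\mathbb Z$, whose kernel consists of the elliptic elements of $\Pi$.

\begin{theorem}\label{tree}
Let $m\ge2$.
Suppose that $\Gamma_m$ acts on a tree $T$ without fixing an end, and that $\Pi$ contains a hyperbolic element.
Then $(\chi(\mu),\chi(\lambda))$ is proportional to $(2,-1)$ or to $(m,2m-1)$.
\end{theorem}

\section{Preliminary}

\begin{lemma}\label{manifold}
For $m\ge3$, there is a compact orientable 3-manifold $N_m$ with hyperbolic interior such that $\pi_1(N_m)=\Gamma_m$, and $\partial N_m$ is a torus whose fundamental group has basis $\mu,\lambda$.
\end{lemma}

\begin{proof} (of Lemma \ref{manifold})
In the upper half space, let $O$ be the regular ideal octahedron with vertices $\infty$, $v_0=0$ and $v_k=i^{k-1}$ $(k=1,2,3,4)$.
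We pair its faces as follows.
\begin{align*}
\alpha(z)&=z-1-i, & (\infty,v_1,v_2)&\mapsto(\infty,v_4,v_3),\\
\beta(z)&=z+1-i, & (\infty,v_2,v_3)&\mapsto(\infty,v_1,v_4),\\
g(z)&=\frac{z-i}{(i-2)z+1}, & (v_0,v_1,v_2)&\mapsto(v_4,v_3,v_0),\\
h(z)&=\frac{z+1}{(1+2i)z+1}, & (v_0,v_2,v_3)&\mapsto(v_1,v_4,v_0).
\end{align*}
Each map carries $O$ to the adjacent octahedron across the image face.
The edges fall into three classes of four,
\[
\{\infty v_k\}_{k=1}^4,\qquad \{v_1v_2,\,v_3v_4,\,v_0v_1,\,v_0v_3\},\qquad \{v_2v_3,\,v_4v_1,\,v_0v_2,\,v_0v_4\},
\]
with cycle relations $\alpha\beta=\beta\alpha$, $\alpha=ghg$ and $\beta=hg^{-1}h$.
All dihedral angles are right angles, and the pairings match up symmetrically placed horoballs at the vertices.
By Poincar\'e's polyhedron theorem, the quotient is a complete orientable hyperbolic manifold $W$ with
\[
\pi_1(W)=\langle\, g,h\mid [ghg,\,hg^{-1}h]=1\,\rangle .
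\]

The vertex $\infty$ gives one cusp, with group $\langle\alpha,\beta\rangle$, and the other five vertices give a second cusp.
The elements $h,g^{-1},h^{-1},g$ carry $v_0$ to $v_1,v_2,v_3,v_4$ respectively.
With these choices, the six remaining identifications among the five vertices give the loops
\[
g^{-1}\alpha h=h\alpha g^{-1}=hgh=\mu,\qquad h^{-1}\beta g^{-1}=g^{-1}\beta h^{-1}=g^{-1}hg^{-1}=\lambda .
\]
Hence $\mu,\lambda$ is a basis for the group of the second cusp.

The four faces of $O$ which contain $v_0$ lie on hemispheres of radius $1/\sqrt2$.
So the part of $O$ above height $1/\sqrt2$ gives an embedded neighborhood of the first cusp.
On its boundary, $\alpha$ and $\beta$ are orthogonal translations of length $2$, and the slope $\alpha^{-m}\beta$ has length $2\sqrt{m^2+1}>6$.
Let $N_m$ be obtained by filling this slope and truncating the second cusp.
Filling a slope of length greater than $6$ yields a hyperbolic manifold, by \cite{Ag}, \cite{L} and geometrization.
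Finally, the new relation $\beta=\alpha^m$ implies the commutator relation, so $\pi_1(N_m)=\Gamma_m$.
\end{proof}

Next we imitate, on a tree, the valuation of the derivative of a M\"obius transformation.
A {\em Busemann function} at an end $u$ of a tree is a function which decreases at unit speed along every ray to $u$.
It is unique up to an additive constant.
Fix an end $\infty$ and a Busemann function $b_\infty$ at it.
For an end $u\ne\infty$, let $b_u$ be the Busemann function at $u$ which equals $-b_\infty$ on the line from $\infty$ to $u$.

For distinct ends $u,w\ne\infty$, let $\nu(u,w)$ be the value of $b_\infty$ at the center of the tripod spanned by $\infty,u,w$, and put $\nu(u,u)=+\infty$.
If $\gamma$ is an automorphism and $u,\gamma u\ne\infty$, then $b_u-b_{\gamma u}\circ\gamma$ is a constant, which we denote by $\gamma'(u)$.

\begin{lemma}\label{derivative}
The following hold whenever the terms are defined.
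\begin{enumerate}
	\item $\nu(u,w)\ge\min\{\nu(u,z),\nu(z,w)\}$. Hence the minimum of these three numbers is attained at least twice.
	\item $(\gamma_1\gamma_2)'(u)=\gamma_1'(\gamma_2u)+\gamma_2'(u)$.
	\item $\gamma'(u)+\gamma'(w)=2\nu(\gamma u,\gamma w)-2\nu(u,w)$ for $u\ne w$.
	\item If $\gamma$ fixes $\infty$, then $\gamma'(u)$ does not depend on $u$.
	\item If $\gamma$ translates a line by a signed distance $d$ toward its end $u$, then $\gamma'(u)=d$.
\end{enumerate}
\end{lemma}

\begin{proof} (of Lemma \ref{derivative})
The lines from $\infty$ to $u$ and to $w$ agree exactly where $b_\infty\le\nu(u,w)$, which gives (1).
Statements (2) and (5) follow from the definition.

On the line from $u$ to $w$, the function $b_u+b_w$ is constant, and its value at the center of the tripod is $-2\nu(u,w)$.
The same holds for $\gamma u$ and $\gamma w$.
Evaluating $\gamma'(u)+\gamma'(w)$ at a point of the first line gives (3).

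If $\gamma$ fixes $\infty$, then evaluation on the line from $\infty$ to $u$ shows that $\gamma'(u)$ is the constant $b_\infty\circ\gamma-b_\infty$. This gives (4).
\end{proof}

\begin{lemma}\label{extension}
Let $E(K)\to N$ be a finite cyclic covering, and let $f$ generate its covering group.
Let $F\subset E(K)$ be a connected separating essential surface with non-empty boundary, such that $f(F)$ is isotopic to $F$.
Then $\pi_1(N)$ acts on a tree without fixing an end, in such a way that an element of $\pi_1(\partial E(K))$ is elliptic if and only if it is a multiple of the boundary slope of $F$.
\end{lemma}

\begin{proof} (of Lemma \ref{extension})
Put $G=\pi_1(E(K))$.
Let $\widetilde F$ be the preimage of $F$ in the universal cover, and let $T$ be the tree dual to $\widetilde F$.
Since $F$ is essential, a plane covering $\partial E(K)$ meets each component of $\widetilde F$ in at most one line.
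Hence this plane determines a line in $T$, along which an element of $\pi_1(\partial E(K))$ translates by its intersection number with $\partial F$.
This gives the assertion about elliptic elements.

Since $F$ is connected and separating, $G$ is transitive on the edges of $T$ and is generated by two vertex stabilizers.
If $G$ fixed an end, the change of a Busemann function at that end would be a homomorphism $G\to\mathbb Z$ vanishing on elliptic elements.
It would be zero, and $G$ would contain no hyperbolic element, a contradiction.
If $G$ preserved a line, it would map onto the infinite dihedral group, which is impossible since $H_1(G)$ is cyclic.
Therefore $G$ contains two hyperbolic elements with disjoint axes (\cite[Theorem 2.7]{CM}).
An automorphism of $T$ commuting with $G$ preserves both axes, so it fixes the segment joining them.
It then fixes one edge, and hence every edge.
Thus the centralizer of $G$ in $\mathrm{Aut}(T)$ is trivial.

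Let $\gamma\in\pi_1(N)$ be a lift of $f$.
Take an ambient isotopy $H_t$ of $E(K)$ from the identity with $H_1(f(F))=F$, and lift it starting at the identity.
The lift $\widetilde H_1$ commutes with $G$, and $\widetilde H_1\gamma$ preserves $\widetilde F$.
So there is an automorphism $\tau_\gamma$ of $T$ such that $\tau_\gamma x\tau_\gamma^{-1}$ acts as $\gamma x\gamma^{-1}$ for every $x\in G$.
Since $\gamma$ and $G$ generate $\pi_1(N)$, such an automorphism exists for every element of $\pi_1(N)$.
It is unique because the centralizer is trivial.
Hence these automorphisms form an action of $\pi_1(N)$ extending that of $G$.
\end{proof}

\section{Proof}

\begin{proof} (of Theorem \ref{tree})
Let $v_0$ be the end of the axis of $\Pi$ toward which $\chi$ is measured, and put
\[
v_1=hv_0,\qquad v_2=g^{-1}v_0,\qquad v_3=h^{-1}v_0,\qquad v_4=gv_0 .
\]
Since $\mu$ and $\lambda$ fix $v_0$, these ends are permuted like the vertices of the octahedron:
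\begin{equation}\label{pairing}
\begin{aligned}
g(v_0,v_1,v_2)&=(v_4,v_3,v_0), &\qquad \alpha(v_1,v_2)&=(v_4,v_3),\\
h(v_0,v_2,v_3)&=(v_1,v_4,v_0), &\qquad \beta(v_2,v_3)&=(v_1,v_4).
\end{aligned}
\end{equation}
In what follows, the index $k$ runs cyclically through $1,2,3,4$.

\begin{claim}\label{distinct}
We have $v_0\ne v_k$ and $v_k\ne v_{k+1}$ for every $k$.
\end{claim}

\begin{proof} (of Claim \ref{distinct})
If $v_0=v_k$, then $g$ or $h$ fixes $v_0$.
Since $h=g\lambda g$ and $g=h^{-1}\mu h^{-1}$, both of them fix $v_0$, contrary to the hypothesis.
By (\ref{pairing}), each pair $\{v_k,v_{k+1}\}$ is carried by $g^{\pm1}$ or $h^{\pm1}$ to a pair $\{v_0,v_j\}$ with $j\ne0$.
Hence $v_k\ne v_{k+1}$.
\end{proof}

\begin{claim}\label{infinity}
We may assume that $\alpha$ and $\beta$ fix an end $\infty$ different from $v_0,\dots,v_4$.
\end{claim}

\begin{proof} (of Claim \ref{infinity})
If $\alpha$ is hyperbolic, take an end of its axis other than $v_0$.
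Otherwise $\alpha$ fixes a point $x$, which is a vertex after subdividing and rescaling $T$.
Attach a new ray at $\gamma x$ for each coset $\gamma\langle\alpha\rangle$.
The action extends to the enlarged tree, and $\alpha$ fixes one of the new ends.
In either case $\beta=\alpha^m$ fixes the chosen end.
This end is not any $v_k$, because $\alpha$ moves each $v_k$ by (\ref{pairing}) and Claim \ref{distinct}.
\end{proof}

We apply Lemma \ref{derivative} with this end $\infty$, and put
\[
a_k=\nu(v_0,v_k),\qquad e_k=\nu(v_k,v_{k+1}).
\]
These numbers are finite by Claim \ref{distinct}.
By Lemma \ref{derivative} (1),
\begin{equation}\label{triangle}
\text{the minimum of $a_k,\ a_{k+1},\ e_k$ is attained at least twice.}
\end{equation}
Let $y$ be the constant $\alpha'$. Then $\beta'=my$.

\begin{claim}\label{equations}
We have
\begin{gather}
e_3=e_1+y,\qquad e_4=e_2+my, \label{rim}\\
a_1+a_3+e_2+e_4=a_2+a_4+e_1+e_3, \label{edge}\\
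\chi(\mu)=y+a_1+a_2-a_3-a_4,\qquad \chi(\lambda)=my-a_1+a_2+a_3-a_4. \label{holonomy}
\end{gather}
\end{claim}

\begin{proof} (of Claim \ref{equations})
Apply Lemma \ref{derivative} (3) to (\ref{pairing}).
For $\alpha$ and $\beta$ we obtain (\ref{rim}).
For $g$ and $h$ we obtain
\begin{align*}
g'(v_0)+g'(v_1)&=2(e_3-a_1), & h'(v_0)+h'(v_2)&=2(e_4-a_2),\\
g'(v_0)+g'(v_2)&=2(a_4-a_2), & h'(v_0)+h'(v_3)&=2(a_1-a_3),\\
g'(v_1)+g'(v_2)&=2(a_3-e_1), & h'(v_2)+h'(v_3)&=2(a_4-e_2).
\end{align*}
In particular,
\begin{align*}
g'(v_1)&=y-a_1+a_2+a_3-a_4,\\
h'(v_2)&=my-a_1-a_2+a_3+a_4,\\
h'(v_3)&=a_1+a_2-a_3+a_4-e_2-e_4 .
\end{align*}
Now apply the chain rule to $\alpha=ghg$ at $v_1$, and to $\mu=hgh$ and $\lambda=g^{-1}hg^{-1}$ at $v_0$.
This gives
\begin{align*}
y&=g'(v_1)+h'(v_3)+g'(v_0)=2(e_3-a_1)+h'(v_3),\\
\chi(\mu)&=h'(v_0)+g'(v_1)+h'(v_3)=2(a_1-a_3)+g'(v_1),\\
\chi(\lambda)&=-g'(v_2)+h'(v_2)-g'(v_0)=2(a_2-a_4)+h'(v_2).
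\end{align*}
Since $y=e_3-e_1$, the first line is (\ref{edge}).
The other two lines are (\ref{holonomy}).
\end{proof}

The conditions (\ref{triangle})--(\ref{holonomy}) are unchanged if we add a common constant to all $a_k$ and $e_k$.
They are also unchanged if we replace $k$ by $k+2$ and reverse the signs of $y$ and $\chi$.
By the latter symmetry we may assume that $y\ge0$, and there are two cases.

\medskip
\noindent{\bf Case 1.} $y>0$.

By Lemma \ref{derivative} (1), no $e_k$ is strictly smaller than the other three.
Since $e_3>e_1$ and $e_4>e_2$, it follows that $e_1=e_2$.
So we may assume that $(e_1,e_2,e_3,e_4)=(0,0,y,my)$, and (\ref{edge}) becomes
\[
a_2+a_4=a_1+a_3+(m-1)y .
\]
If some $a_k$ were negative, then all $a_k$ would be equal by (\ref{triangle}), and this equation would fail.
Hence all $a_k$ are non-negative.

Suppose that $a_2>0$.
Then (\ref{triangle}) gives $a_1=a_3=0$, and $a_4=0$ since $a_3<e_3$.
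Thus $a_2=(m-1)y$, and
\[
(\chi(\mu),\chi(\lambda))=(my,\,(2m-1)y).
\]

Suppose that $a_2=0$.
Then $a_4>a_1$ and $a_4>a_3$, so (\ref{triangle}) gives $a_1=e_4=my$ and $a_3=e_3=y$.
Thus $a_4=2my$, and
\[
(\chi(\mu),\chi(\lambda))=(-my,\,-(2m-1)y).
\]

\medskip
\noindent{\bf Case 2.} $y=0$.

Here $\alpha$ preserves $\nu$, so $\nu(\alpha^jv_2,\alpha^{j+1}v_2)=\nu(v_2,v_3)=e_2$ for every $j$.
Since $v_1=\beta v_2=\alpha^mv_2$, Lemma \ref{derivative} (1) gives
\begin{equation}\label{power}
e_1\ge e_2 .
\end{equation}
So we may assume that $(e_1,e_2,e_3,e_4)=(c,0,c,0)$ with $c\ge0$, and (\ref{edge}) becomes
\[
a_1+a_3=a_2+a_4+2c .
\]
Since $\chi\ne0$, the $a_k$ are not all equal.
Hence they are all non-negative by (\ref{triangle}), and $a_1+a_3>0$.
By symmetry we may assume that $a_1>0$.
Then $a_4=0$, since $e_4=0$.
If $c=0$, we would also have $a_2=0$, which contradicts the equation.
Therefore $c>0$, and $a_3=0$ since $a_4<e_3$.
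Now $a_1=a_2+2c>a_2$, so $a_2=e_1=c$ and $a_1=3c$.
Thus
\[
(\chi(\mu),\chi(\lambda))=(4c,\,-2c).\qedhere
\]
\end{proof}

If (\ref{power}) is dropped, Case 2 has a further solution with $(\chi(\mu),\chi(\lambda))$ proportional to $(1,2)$, and this would give an integral slope.
The filling slope was chosen at distance one from $\alpha$ in order to exclude it.
Compare \cite[Theorem 2.4.3]{CGLS}.

\begin{proof} (of Theorem \ref{main})
Put $p=3m+4$, and let $L$ be the closed manifold obtained from $N_m$ by filling the slope $\mu$.

\begin{claim}\label{knot}
The universal cover of $L$ is $S^3$, and the core of the filling lifts to a hyperbolic knot $K_m$ with a free period $f$ of order $p$.
\end{claim}

\begin{proof} (of Claim \ref{knot})
The relation $\mu=1$ gives $g=h^{-2}$, and therefore $\alpha=h^{-3}$, $\beta=h^4$ and $\lambda=h^5$.
So $\pi_1(L)=\langle h\mid h^{p}=1\rangle$, and the universal cover of $L$ is $S^3$ by the Poincar\'e conjecture.
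Since $m\not\equiv2\pmod5$, the number $p$ is prime to $5$.
Hence the core, which represents $\lambda$, generates $\pi_1(L)$, and its preimage is a single knot $K_m$.
The exterior $E(K_m)$ is a $p$-fold cyclic cover of $N_m$, so it is hyperbolic by Lemma \ref{manifold}.
Let $f$ be a generator of the covering group.
\end{proof}

\begin{claim}\label{slopes}
Suppose that $\Gamma_m$ acts on a tree as in Theorem \ref{tree}.
Then exactly one slope on $\partial E(K_m)$ is elliptic, and it is $s_1$ or $s_2$.
\end{claim}

\begin{proof} (of Claim \ref{slopes})
We write $\Pi$ additively.
The subgroup $\pi_1(\partial E(K_m))$ has basis $\mu,p\lambda$, and $\mu$ is the meridian.
The assignment $g\mapsto2-m$, $h\mapsto2m+1$ defines a homomorphism $\Gamma_m\to\mathbb Z$, which sends $\mu$ to $p$ and $\lambda$ to $4m-3$.
Its restriction to the knot group is non-zero, so the preferred longitude of $K_m$ is
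\[
\ell=p\lambda-(4m-3)\mu .
\]
We orient $S^3$ so that $a\mu+b\ell$ has slope $a/b$.
By Theorem \ref{tree}, $\chi(\mu)\ne0$, and the elliptic slope is
\[
-\frac{\chi(\ell)}{\chi(\mu)}=4m-3-(3m+4)\,\frac{\chi(\lambda)}{\chi(\mu)} .
\]
The two possible ratios $-1/2$ and $(2m-1)/m$ give $s_1$ and $s_2$ respectively.
\end{proof}

Conclusion (1) follows from Lemma \ref{extension} and Claim \ref{slopes}.

For conclusion (2), let $Y_0$ be the canonical curve of $N_m$, defined in the same way as for a knot.
The holonomy of $N_m$ restricts to that of $K_m$, and the trace of $\mu$ is non-constant on $Y_0$.
Hence restriction of characters maps $Y_0$ onto a dense subset of the canonical curve $X_0$ of $K_m$.
Every ideal point of $X_0$ is therefore the image of an ideal point of $Y_0$.

At an ideal point of $Y_0$, the construction of \cite{CS1} gives a representation of $\Gamma_m$ in $SL_2$ of a discretely valued field.
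In the resulting action on the Bruhat--Tits tree, an element is hyperbolic exactly when its trace has a pole.
This action fixes no end.
Otherwise the representation would be reducible over the completed field, so every commutator would have trace $2$ on all of $Y_0$, whereas $Y_0$ contains an irreducible character.
By Claim \ref{slopes}, every slope detected by $X_0$ is $s_1$ or $s_2$.

Finally, the trace of $s_1$ is non-constant on $X_0$, so it has a pole at some ideal point.
The slope detected there is not $s_1$, and hence it is $s_2$.
In the same way $s_1$ is detected.
\end{proof}

\section{Conclusion}

The knots $K_m$ have braid index at most five.
Indeed, filling either $\mu$ or $\lambda$ on the manifold $W$ of Lemma \ref{manifold} gives infinite cyclic fundamental group, and hence a solid torus.
By Gabai's theorem (\cite{G}), the core of the first filling is a closed braid in that solid torus.
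It has five strands since $\lambda=h^5$, and $K_m$ is its preimage in an unknotted solid torus in $S^3$.

Theorem \ref{main} says nothing about the other components of the character variety, or about surfaces which are moved by $f$.
The following case of the Neuwirth conjecture is therefore left open.

\begin{conjecture}\label{conjecture}
Every knot $K_m$ has a Neuwirth surface.
\end{conjecture}

By Corollaries \ref{canonical} and \ref{equivariant}, a proof of Conjecture \ref{conjecture} must produce a surface whose slope the canonical curve does not detect, and whose isotopy class is not preserved by $f$.

\end{document}
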